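\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times,booktabs,enumerate,natbib}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tran}{{\mathsf{T}}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\TPR}{\textnormal{TPR}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{The depth of the whiteout:\\ how powerful can fixed-$X$ knockoffs be?}
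\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fixed-$X$ knockoff filter leaves two choices to the analyst: the knockoff matrix and the feature statistics. Li and Fithian showed that for some designs every pair of choices is nearly powerless, a phenomenon they called whiteout. Their upper bound rests on a single eigenvector of the design and has no matching lower bound. In this work we determine the best achievable power. For every design and every coefficient vector, the expected number of rejections, or of true rejections, is at most $\cV+O(\sqrt{1+\cV})$, where $\cV$ is the value of an explicit convex program. Conversely, some knockoff method attains $(1-o(1))\cV$, uniformly over designs, whenever $\cV$ and the standardized nonzero coefficients diverge. For equal-sized effects in random positions, we attain the corresponding bound without knowing the positions. We also give a necessary and sufficient condition for whiteout that holds at all signal strengths. Along the way we prove an entropy bound that implies the main theorem of Li and Fithian, with smaller constants, and that extends to all model-$X$ knockoff methods in linear and logistic regression.
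\end{abstract}

\section{Introduction}

\subsection{The knockoff filter and its power}

Knockoff methods control the false discovery rate (FDR) by making each predictor compete against a synthetic copy. The fixed-$X$ filter of \citet{bc15} applies to the model
\[
y\sim\cN_n(X\beta,\sigma^2I_n),
\]
where $X\in\RR^{n\times d}$ has rank $d$ and $n\ge 2d$, and it tests the $d$ hypotheses $\beta_j=0$. Write $G=X^\tran X$ and $\Sigma=G^{-1}$. Let $S=\{j:\beta_j\ne0\}$ and $d_1=|S|\ge1$.

The analyst first picks a matrix $\Gamma=\diag(\gamma_1,\ldots,\gamma_d)$ with $0\preceq\Gamma\preceq G$, which we call \emph{feasible}, and builds $\tX$ with $\tX^\tran\tX=G$ and $\tX^\tran X=G-2\Gamma$. The analyst then computes statistics $W_1,\ldots,W_d$ from $[X\;\tX]^\tran[X\;\tX]$ and $[X\;\tX]^\tran y$. These must be \emph{antisymmetric}: exchanging $X_j$ and $\tX_j$ negates $W_j$ and changes no other coordinate. At level $\alpha\in(0,1)$, the knockoff+ filter finds the smallest nonzero $t\in\{|W_1|,\ldots,|W_d|\}$ such that
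\begin{equation}\label{eq:filter}
1+\#\{j:W_j\le-t\}\;\le\;\alpha\,\#\{j:W_j\ge t\}
\end{equation}
and rejects $\{j:W_j\ge t\}$. If there is no such $t$, it rejects nothing.

Let $R$ be the number of rejections and $R_J$ the number of rejections in a set $J$. The true positive rate is $\TPR=\EE R_S/d_1$. We ask how large $\EE R$ and $\EE R_S$ can be when $\Gamma$ and $W$ are both chosen as well as possible. Throughout, $C$ denotes a finite constant that depends only on $\alpha$ and may change from line to line.

\subsection{The whitened form of a knockoff method}

We use the whitening representation of \citet{lf21}, whose matrix $\Delta$ is our $\Gamma^{-1}$. Define
\begin{equation}\label{eq:white}
Z_j=\frac{(X_j-\tX_j)^\tran y}{2\sigma\sqrt{\gamma_j}}\sim\cN\Big(\frac{\sqrt{\gamma_j}\,\beta_j}{\sigma},1\Big),
\qquad
\xi=\frac{(X+\tX)^\tran y}{2}\sim\cN_d\big((G-\Gamma)\beta,\;\sigma^2(G-\Gamma)\big).
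\end{equation}
If $\gamma_j=0$, let $Z_j$ be an auxiliary standard normal variable. The variables $\xi,Z_1,\ldots,Z_d$ are jointly Gaussian and uncorrelated, hence independent. We call
\[
x_j=\gamma_j\beta_j^2/\sigma^2=(\EE Z_j)^2
\]
the \emph{strength} of variable $j$. Every statistic of the kind described above can be written as
\begin{equation}\label{eq:masked}
W_j=W_j^*\cdot\sgn(Z_j),\qquad\text{with $W^*$ a function of the masked data }\cM=(\xi,|Z|);
\end{equation}
see \citet{bc19} and \citet[Proposition 1]{lf21}.

By a \emph{knockoff method} we mean any feasible $\Gamma$ together with any $W$ of the form \eqref{eq:masked}. We allow $\cM$ to include randomness independent of $(\xi,Z)$. Unless stated otherwise, both choices may depend on the true $\beta$ and $\sigma$, as in \citet{lf21}. The methods that give our lower bounds are ordinary knockoff filters in the sense of \citet{bc15}.

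\subsection{How much power survives whitening?}

Let $(\lambda_\ell,u_\ell)$ be the eigenvalues and unit eigenvectors of $\Sigma$. Sort the squared entries as $u_{\ell,(1)}^2\le\cdots\le u_{\ell,(d)}^2$ and $\beta_{(1)}^2\ge\cdots\ge\beta_{(d)}^2$. The main theorem of \citet[Theorem 2]{lf21} states that if
\begin{equation}\label{eq:LF}
\frac{2\beta_{(k)}^2}{\sigma^2b_k}<\frac12\log\frac1\alpha,
\qquad\text{where }\;b_k=\max_\ell\,\lambda_\ell\sum_{j=1}^ku_{\ell,(j)}^2,
\end{equation}
then every knockoff method has $\EE R\le C_1^*(\alpha)k+C_2^*(\alpha)$. Two examples show what this leaves open.

\begin{example}[One shared control]\label{ex:mcc}
In multiple comparisons to a control, $\Sigma=(1-\rho)I_d+\rho\one\one^\tran$ with $\rho\in(0,1)$. Let the nonzero coefficients have size $\sigma\sqrt{2\log d}$ and take $\alpha=0.05$. Li and Fithian obtain $\EE R\le13\log d/\rho+42$. We obtain $\EE R\le2.11\log d/\rho+1.31$. We also identify the exact leading constant when $\rho$ is fixed and $d_1\gg\log d$; numerically it is about $1.05$.
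\end{example}

\begin{example}[Many shared controls]\label{ex:block}
Let $\Sigma$ be block diagonal, with at least two blocks of size $m$ as in Example~\ref{ex:mcc}, whose correlations are distinct numbers in $[1/4,1/2]$. This is a variant of an example of \citet{lfl22}. Each eigenvector is supported on one block, so $b_k=0$ for $k\le d-m$ and \eqref{eq:LF} gives no useful bound. Nevertheless, with the same signal size and $d_1\asymp d$, we show that every knockoff method has $\TPR\to0$ once $m\gg\log d$.
\end{example}

\subsection{Related work}

The closest work is \citet{lf21}. We take from it the whitening representation, the oracle analyst who ranks variables by the conditional odds of their signs, the random-support model, and the idea of testing $\Gamma\preceq G$ against a vector. The cost of whitening has since been discussed by \citet{lfl22}, \citet{zhang26} and \citet{nm26}. We know of no sharper universal bound and no converse.

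\citet{sf22} find asymptotically optimal statistics for a \emph{given} knockoff construction, whereas we optimize over the construction too. \citet{wbc17}, \citet{lr19} and \citet{klm20} compute the power of particular statistics. \citet{sj22} prove that particular constructions can be powerless, and \citet{liu24} points out a limitation of Gaussian model-$X$ knockoffs when the precision matrix has equal entries. Our model-$X$ bound covers all knockoff distributions and all statistics. Coordinatewise divergences were used by \citet{bcs20} to bound the FDR of approximate knockoffs; here they bound power.

Our lower bound requires rounding a solution of a semidefinite program. That sums of small rank-one matrices can be rounded with little spectral loss is known from work on the Kadison--Singer problem \citep{weaver13,mss15,kls20}, also under linear side constraints \citep{lz20}. We give a direct proof of the one-sided statement we need, using a barrier in the spirit of \citet{bss12}. Our barrier is the log-determinant that appears in maximum entropy knockoffs \citep{gz19,sj22}. The entropy and concentration inequalities we use are standard; see \citet{blm13}.

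\subsection{Outline of results}

Section~\ref{sec:info} bounds $\EE R$ by the information in the signs of $Z$ (Theorem~\ref{thm:info}) and deduces the theorem of Li and Fithian. Sections~\ref{sec:program} and~\ref{sec:round} treat the analyst's two choices in turn. Section~\ref{sec:main} combines them into our main result, Theorem~\ref{thm:main}, which gives matching upper and lower bounds, and then characterizes whiteout (Corollary~\ref{cor:iff}). Section~\ref{sec:random} removes the oracle when the support is random (Theorem~\ref{thm:random}). Section~\ref{sec:mx} treats model-$X$ knockoffs (Theorem~\ref{thm:mx}), Section~\ref{sec:num} works out the examples, and Section~\ref{sec:disc} discusses limitations. The longer proofs are in Section~\ref{sec:proofs}.

\section{The optimal power of fixed-$X$ knockoffs}

\subsection{The information in the signs}\label{sec:info}

If the signs of $W$ were fair coins, $R$ would have an exponential tail. Each rejection therefore has a price in entropy, namely
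\[
K_\alpha=\log\frac{2}{1+\alpha}+\alpha\log\frac{2\alpha}{1+\alpha}\;>\;0 .
\]
We write $\Ent$ for Shannon entropy and $\KL$ for Kullback--Leibler divergence, both in nats.

\begin{proposition}\label{prop:entropy}
Let $\cM$ be any random element and $s$ any random vector in $\{\pm1\}^d$. Let $W_j=W_j^*s_j$, where $W^*$ is a function of $\cM$, and put $I_j=\log2-\Ent(s_j\mid\cM,s_{-j})$. Then for all $\theta\in(0,1)$,
\[
\theta K_\alpha\,\EE R\;\le\;\sum_{j=1}^dI_j+\log\Big(1+\frac{2\alpha}{1+\alpha}\cdot\frac{\theta}{1-\theta}\Big).
\]
\end{proposition}

\begin{proof}
Fix $\cM$ and list the indices with $W_j^*\ne0$ by decreasing $|W_j^*|$, breaking ties by index. Let $N_+(k)$ and $N_-(k)$ count the positive and negative $W_j$ among the first $k$. Put $a=2\alpha/(1+\alpha)<1$. Under the uniform law $\PP_0$ for $s$, the process $(2-a)^{N_+(k)}a^{N_-(k)}$ is a positive martingale with mean one. If $R\ge1$, then by \eqref{eq:filter} some $k$ has $N_+(k)=R$ and $N_-(k)\le\alpha R-1$, and at that $k$ the martingale is at least $e^{K_\alpha R}/a$. Ville's inequality gives $\PP_0(R>r)\le ae^{-K_\alpha r}$ for all $r\ge0$. Integrating,
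\[
\EE_0\,e^{\theta K_\alpha R}\le1+a\theta/(1-\theta).
\]
Now apply the Donsker--Varadhan inequality $\EE_\pi f\le\KL(\pi\,\|\,\PP_0)+\log\EE_0e^f$, with $f=\theta K_\alpha R$ and $\pi$ the conditional law of $s$ given $\cM$, and average over $\cM$. The average divergence is $d\log2-\Ent(s\mid\cM)$. This is at most $\sum_jI_j$, because
\[
\Ent(s\mid\cM)=\sum_j\Ent(s_j\mid\cM,s_1,\ldots,s_{j-1})\ge\sum_j\Ent(s_j\mid\cM,s_{-j}).\qedhere
\]
\end{proof}

Define the \emph{information budget} of the problem by the semidefinite program
\begin{equation}\label{eq:I}
\cI=\max_{\Gamma\text{ feasible}}\;\sum_{j=1}^d\iota(x_j),\qquad\text{where }\;\iota(x)=\min\{x/2,\;\log2\}.
\end{equation}

\begin{theorem}\label{thm:info}
For every $X,\beta,\sigma$, every knockoff method and every $\theta\in(0,1)$,
\begin{equation}\label{eq:info}
\EE R\;\le\;\frac{1}{\theta K_\alpha}\Big\{\cI+\log\Big(1+\frac{2\alpha}{1+\alpha}\cdot\frac{\theta}{1-\theta}\Big)\Big\}.
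\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:entropy} with $s=\sgn(Z)$. By independence, $I_j=\log2-\Ent(s_j\mid|Z_j|)\le\log2$. Under $\cN(0,1)$ the sign is a fair coin given the magnitude, so the chain rule for divergence gives $I_j\le\KL(\cN(\EE Z_j,1)\,\|\,\cN(0,1))=x_j/2$.
\end{proof}

Any vector $v\in\RR^d$ certifies a bound on $\cI$. Indeed, the strengths of the variables with $|v_j|\ge|\beta_j|$ sum to at most $v^\tran\Gamma v/\sigma^2\le v^\tran Gv/\sigma^2$. Hence
\begin{equation}\label{eq:cert}
\cI\;\le\;\frac{v^\tran Gv}{2\sigma^2}+\log2\cdot\#\{j:|v_j|<|\beta_j|\}.
\end{equation}
Taking $v$ to be an eigenvector recovers the theorem of Li and Fithian.

\begin{cor}\label{cor:LF}
If $k$ satisfies \eqref{eq:LF}, then $\cI\le2(k-1)\log2+\frac k8\log\frac1\alpha$, so every knockoff method has $\EE R\le Ck$. For $\alpha\le0.2$ one may take $C=(2\log2+\frac18\log\frac1\alpha)/(0.9K_\alpha)$.
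\end{cor}

\begin{proof}
Let $\ell$ attain the maximum in $b_k$, so that $0<b_k\le k\lambda_\ell u_{\ell,(k)}^2$. Take $v=|\beta_{(k)}|\,u_\ell/|u_{\ell,(k)}|$. At most $2(k-1)$ indices have $|v_j|<|\beta_j|$, and
\[
v^\tran Gv=\frac{\beta_{(k)}^2}{\lambda_\ell u_{\ell,(k)}^2}\le\frac{k\beta_{(k)}^2}{b_k}\le\frac{\sigma^2k}{4}\log\frac1\alpha .
\]
Apply \eqref{eq:cert}, then \eqref{eq:info} with $\theta=0.9$. For $\alpha\le0.2$ the logarithm in \eqref{eq:info} is at most $2\log2$.
\end{proof}

\begin{table}[h]
\centering
\caption{Upper bounds on $\EE R$ under condition \eqref{eq:LF}.}
\begin{tabular}{lccc}\toprule
&$\alpha=0.05$&$\alpha=0.1$&$\alpha=0.2$\\\midrule
\citet{lf21}&$7.0k+40$&$10.6k+41$&$19.1k+61$\\
Corollary~\ref{cor:LF}&$3.8k$&$4.4k$&$6.1k$\\\bottomrule
\end{tabular}
\end{table}

\subsection{The oracle analyst and a convex program}\label{sec:program}

To find the exact constant we need a finer account of each variable. Suppose the analyst knows the sign of $\beta_j$ and sets $W_j=0$ unless $|Z_j|>t$. If the variable has strength $x$, then $W_j$ is positive or negative with respective probabilities
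\[
p(x,t)=\Phi(\sqrt x-t),\qquad q(x,t)=\Phi(-\sqrt x-t),\qquad t\in[0,\infty].
\]
Here $\Phi$ and $\varphi$ denote the standard normal distribution function and density. The filter tolerates $\alpha$ negatives per positive. Attach a multiplier $\mu\ge0$ to this constraint and define
\begin{equation}\label{eq:g}
g_\mu(x)=\max_{t\in[0,\infty]}\big\{(1+\alpha\mu)p(x,t)-\mu q(x,t)\big\}
=\int_0^\infty\big[(1+\alpha\mu)\varphi(u-\sqrt x)-\mu\varphi(u+\sqrt x)\big]_+du .
\end{equation}
The two expressions agree because $\varphi(u-\sqrt x)/\varphi(u+\sqrt x)=e^{2u\sqrt x}$ is nondecreasing in $u$.

Let $\bar g_\mu$ be the least concave majorant of $g_\mu$ on $[0,\infty)$. Since $0$ is an endpoint, $\bar g_\mu(0)=g_\mu(0)$. For $S\subseteq J\subseteq\{1,\ldots,d\}$, define
\begin{equation}\label{eq:V}
F_J(\mu)=\sup_{\Gamma\text{ feasible}}\;\sum_{j\in J}\bar g_\mu\big(\gamma_j\beta_j^2/\sigma^2\big),
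\qquad\cV_J=\inf_{\mu\ge0}F_J(\mu).
\end{equation}
The objective is concave in $\Gamma$ and convex in $\mu$, so this is a convex saddle point problem. The choice $J=S$ will count true rejections, and $J=\{1,\ldots,d\}$ will count all rejections.

\begin{lemma}\label{lem:g}
Let $\mu_0=2/(1-\alpha)$, $C_1=3\mu_0^2$ and $c_1=\alpha/(2\log(2/\alpha))$. For all $x,\mu\ge0$:
\begin{enumerate}[(a)]
\item $g_\mu(x)\ge0$ and $(1+\alpha\mu)(1-e^{-x/2}/\alpha)\le g_\mu(x)\le1+\alpha\mu$;
\item $\bar g_\mu(x)\ge c_1(1+\mu)\,\iota(x)$;
\item $\bar g_{\mu_0}(x)\le C_1\,\iota(x)$.
\end{enumerate}
Consequently $c_1\cI\le\cV_J\le C_1\cI$, and the infimum in \eqref{eq:V} may be restricted to $\mu\le C_1/c_1$.
\end{lemma}

Once $\Gamma$ is fixed, no statistic can do much better than thresholding each variable separately.

\begin{proposition}\label{prop:upper}
For every knockoff method with strengths $x_1,\ldots,x_d$, every $J\supseteq S$ and every $\mu\ge0$,
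\[
\EE R_J\;\le\;\sum_{j\in J}g_\mu(x_j)+(1+2\mu)\sqrt{\EE R}.
\]
\end{proposition}

\subsection{Choosing $\Gamma$: which variables should be given up?}\label{sec:round}

Passing from $g_\mu$ to $\bar g_\mu$ is a real relaxation. A variable of small strength is nearly useless, and the concave majorant credits it with the value of a lottery between zero strength and a useful strength. The constraint $\Gamma\preceq G$ is then imposed only on the mean of the lottery. We must find a single feasible $\Gamma$ that does almost as well. This is possible when the smallest standardized coefficient
\[
z=\min_{j\in S}\frac{|\beta_j|}{\sigma\sqrt{\Sigma_{jj}}}
\]
is large, whatever the dimension and the correlations.

\begin{proposition}\label{prop:round}
There is a constant $C_0=C_0(\alpha)$ with the following property. Suppose that $J\supseteq S$, $z\ge C_0$ and $2\le\kappa\le\cI/C_0$. Then there are a feasible $\Gamma\succ0$ with $\max_jx_j\le3\log z$ and thresholds $(t_j)_{j\in J}$ such that $P=\sum_{j\in J}p(x_j,t_j)$ and $Q=\sum_{j\in J}q(x_j,t_j)$ satisfy
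\[
\alpha P-Q\ge\kappa
\qquad\text{and}\qquad
P\;\ge\;\cV_J-C\Big(\frac{\sqrt{\log z}}{z}\,\cV_J+\frac{\cV_J}{\kappa}+\kappa\Big).
\]
\end{proposition}

The proof maximizes the unrelaxed objective plus a multiple of $\log\det(G-\Gamma)$. Although that problem is not concave, optimality against changes of one variable at a time already certifies near-optimality in \eqref{eq:V}.

\subsection{Matching bounds on the power of fixed-$X$ knockoffs}\label{sec:main}

We can now state the main result. Let $R_J^*$ be the supremum of $\EE R_J$ over all knockoff methods at level $\alpha$.

\begin{theorem}\label{thm:main}
For every $X,\beta,\sigma$ and every $J\supseteq S$,
\[
\Big(1-C\,\frac{\sqrt{\log(2+z)}}{z}\Big)\cV_J-C\sqrt{\cV_J\log(2+\cV_J)}
\;\;\le\;\;R_J^*\;\;\le\;\;\cV_J+C\sqrt{1+\cV_J},
\]
where $C$ depends only on $\alpha$. In particular, $R_J^*/\cV_J\to1$ along any sequence of problems in which $z\to\infty$ and $\cV_J\to\infty$.
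\end{theorem}

The theorem assumes nothing about sparsity or about the spectrum of $\Sigma$. The condition $z\to\infty$ covers the regime in which knockoffs are compared with Bonferroni, where $z$ is of order $\sqrt{\log d}$. Because the errors are relative to $\cV_J$, the result stays sharp deep inside the whiteout, where $\cV_J$ is a vanishing fraction of $d_1$.

To decide only whether whiteout occurs, no condition on $z$ is needed.

\begin{cor}\label{cor:iff}
Fix $\alpha$ and consider any sequence of problems with $d_1\to\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item The supremum of the $\TPR$ over all knockoff methods tends to zero.
\item $\cI=o(d_1)$.
\item There are vectors $v$ with $\|Xv\|^2=o(\sigma^2d_1)$ and $|v_j|\ge|\beta_j|$ for all but $o(d_1)$ indices $j$.
\end{enumerate}
\end{cor}

Thus whiteout has exactly one cause: an approximate linear dependence among the columns of $X$ whose weights dominate almost all of the signal. It does not depend on $\alpha$, and $v$ need not be an eigenvector.

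\subsection{Attaining the bound with random non-null indices}\label{sec:random}

The lower bound in Theorem~\ref{thm:main} uses knowledge of $\beta$. Following \citet{lf21}, we now hide the non-null indices by drawing them at random after $\Gamma$ is chosen. The same program gives the optimal power, and it can be attained without ever learning the indices from an oracle.

\begin{theorem}\label{thm:random}
Let $\Sigma_{jj}=1$ for all $j$. Let $\beta$ be a uniformly random permutation of a fixed vector with $d_1$ entries in $\{\pm\beta_0\}$ and all other entries zero, and write $z=\beta_0/\sigma>0$ and $\bar\beta=d^{-1}\sum_j\beta_j$. Let $\cV^\circ$ be the value of \eqref{eq:V} for the coefficient vector $\beta_0\one$. Average the $\TPR$ over the permutation.
\begin{enumerate}[(a)]
\item If $\Gamma$ does not depend on the permutation, then $\TPR\le\cV^\circ/d+C/\sqrt{d_1}$, even if $W^*$ depends on $\beta$.
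\item Suppose that $d_1\to\infty$, $z\to\infty$ and $z^2\ge2r\log(d/d_1)$ for a fixed $r>1$. Then a knockoff method specified only in terms of $X,\alpha,\sigma,\beta_0,\bar\beta,d_1$ and $r$ has $\TPR\ge\cV^\circ/d-o(1)$.
\end{enumerate}
\end{theorem}

The method in (b) estimates the support and signs by a ridge regression based on $\xi$. Under the conditions of (b), Lemma~\ref{lem:g} and Corollary~\ref{cor:iff}, applied to $\beta_0\one$, show that whiteout occurs if and only if some $v$ has $\|Xv\|^2=o(\sigma^2d)$ and $|v_j|\ge\beta_0$ for all but $o(d)$ indices.

\section{Whiteout for model-$X$ knockoffs}\label{sec:mx}

Proposition~\ref{prop:entropy} does not require the signs to be conditionally independent, so it also applies to the framework of \citet{cfjl18}. There $X$ is random, and $n$ and $d$ are arbitrary. A knockoff matrix is any $\tX$ such that the law of $[X\;\tX]$ is invariant under each exchange of $X_j$ with $\tX_j$, and $\tX$ is independent of $y$ given $X$. The statistic $W$ is any antisymmetric function of $([X\;\tX],y)$.

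\begin{theorem}\label{thm:mx}
Let $X$ have finite second moments. Suppose that $y\mid X\sim P_{X\beta}$ for a family of laws satisfying $\KL(P_\eta\,\|\,P_{\eta'})\le\|\eta-\eta'\|^2/(2\sigma^2)$ for all $\eta,\eta'\in\RR^n$. Then \eqref{eq:info} holds for every model-$X$ knockoff matrix and every antisymmetric statistic, with $\cI$ computed from
\[
G=\EE\big[(X-\EE X)^\tran(X-\EE X)\big].
\]
\end{theorem}

The hypothesis holds for the Gaussian linear model, and for logistic regression with $\sigma^2=4$.

For example, take the linear model with $n\ge2d$ and independent centered Gaussian rows whose precision matrix is $(1-\rho)I_d+\rho\one\one^\tran$, with $\rho$ fixed. Let the nonzero coefficients have size $\beta_0=\sigma\sqrt{2r\log d/(n-d)}$ for a fixed $r>1$. Then \eqref{eq:cert} with $v=\beta_0\one$ gives $\cI\le2r\log d/\rho$. Hence $\EE R=O(\log d)$ for every model-$X$ method, whether or not its knockoffs are Gaussian. On the other hand $1/[(X^\tran X)^{-1}]_{jj}\sim\chi^2_{n-d+1}$, so each non-null $t$-statistic has absolute value $(1+o_p(1))\sqrt{2r\log d}$, and Bonferroni has $\TPR\to1$.

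\section{Numerical results}\label{sec:num}

We return to the examples, with $\alpha=0.05$ and nonzero coefficients of size $\beta_0$. The decimals below are evaluations of the stated formulas. No simulation is involved, and no theorem depends on them.

\subsection{Finite-sample bounds}

Take $v=\beta_0\one$ in \eqref{eq:cert}. In Example~\ref{ex:mcc} this gives $\cI\le\beta_0^2/(2\sigma^2\rho)=\log d/\rho$. Theorem~\ref{thm:info} with $\theta=0.9$ then gives $\EE R\le2.11\log d/\rho+1.31$. For $d=10^6$ and $\rho=0.5$ this is below $60$, where \citet{lf21} report $387$ analytically and $84$ by simulation.

In Example~\ref{ex:block} the same $v$ gives $\cI\le4d\log d/m$, which is $o(d)$ when $m\gg\log d$.

\subsection{The exact constant for one shared control}

In Example~\ref{ex:mcc}, the possible values of $(\gamma_j)_{j\in S}$ are the nonnegative ones with $\diag(\gamma_S)\preceq(\Sigma_{S,S})^{-1}$. The average strength on $S$ is therefore at most
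\[
\bar x=\frac{\beta_0^2}{\sigma^2(1+\rho(d_1-1))},
\]
and all strengths on $S$ can equal $\bar x$. Since $\bar g_\mu$ is concave and nondecreasing,
\[
\cV_S=d_1\Psi(\bar x),\qquad\text{where }\;\Psi(x)=\inf_{\mu\ge0}\bar g_\mu(x).
\]
The function $\Psi$ is concave, and Lemma~\ref{lem:g} gives $\Psi(0)=0$ and $0<\Psi'(0)<\infty$. For fixed $\rho$, $\beta_0=\sigma\sqrt{2\log d}$ and $d_1\gg\log d$, Theorem~\ref{thm:main} yields
\[
R_S^*=(1+o(1))\,\frac{2\Psi'(0)\log d}{\rho}.
\]

To evaluate $\Psi$, note that $\Psi(x)\le x\sup_{x'>0}g_\mu(x')/x'$ whenever $g_\mu(0)=0$. Also $\Psi(x)\ge x\,p(x',t)/x'$ whenever $x\le x'$ and $q(x',t)\le\alpha p(x',t)$. Taking $\mu=8.4$ and $(x',t)=(1.1,\,0.85)$ gives, numerically, $0.526x\le\Psi(x)\le0.528x$ for $x\le1.1$. Thus $2\Psi'(0)\approx1.05$. The same bracket applies to the count of all rejections, because $g_{8.4}(0)=0$.

Giving up variables can matter a great deal. If $d_1=d\to\infty$ and $\bar x=1/4$, the optimal $\TPR$ tends to $\Psi(1/4)\approx0.13$. By Proposition~\ref{prop:upper}, every method with $\Gamma$ proportional to $I_d$ has limiting $\TPR$ at most $g_{55}(1/4)<0.02$.

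\section{Discussion}\label{sec:disc}

\subsection{Power analysis before seeing the response}

The programs \eqref{eq:I} and \eqref{eq:V} involve only the design and hypothesized effect sizes, so they can be solved before $y$ is observed. A small value rules out every knockoff method at once. A large value means that, for strong signals, some choice of $\Gamma$ and $W$ succeeds. That choice may treat exchangeable variables unequally, as Section~\ref{sec:num} shows.

\subsection{Concluding remarks}

Several questions remain open. When $z$ is bounded, the upper bounds and Corollary~\ref{cor:iff} still hold, but we do not claim that $\cV_J$ gives the exact constant. Theorem~\ref{thm:random}(b) assumes equal and known effect sizes. For model-$X$ knockoffs we prove only an upper bound. Finally, all results concern the filter \eqref{eq:filter}. They do not limit procedures that make additional rejections by other means, such as the calibrated knockoffs of \citet{lfl22}.

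\section{Proofs}\label{sec:proofs}

In the fixed-$X$ proofs we rescale so that $\sigma=1$.

\subsection{Proof of Proposition~\ref{prop:upper}}

Order the indices as $[1],[2],\ldots,[d]$ by decreasing $|W_j^*|$, breaking ties by index. The filter rejects the positive statistics among the first $\hat k$. Here either $\hat k=0$, or these $\hat k$ statistics are nonzero and include at most $\alpha R$ negatives. In particular $\hat k\le2R$. Define
\[
Y_j=1\{j\in J,\,W_j>0\}+\mu\big(\alpha\,1\{W_j>0\}-1\{W_j<0\}\big),
\qquad
A_k=\sum_{i\le k}\big(Y_{[i]}-\EE[Y_{[i]}\mid\cM]\big).
\]
Then
\begin{equation}\label{eq:decomp}
R_J\;\le\;\sum_{i\le\hat k}Y_{[i]}\;\le\;\sum_{j=1}^d\big(\EE[Y_j\mid\cM]\big)_++A_{\hat k}.
\end{equation}

If $j\notin J$, then $\beta_j=0$ and $\sgn(Z_j)$ is a fair coin given $\cM$, so $\EE[Y_j\mid\cM]\le0$. If $j\in J$, then $|Z_j|$ has density $\varphi(u-\sqrt{x_j})+\varphi(u+\sqrt{x_j})$. Given $\cM$ with $|Z_j|=u$, the two signs of $Z_j$ have probabilities proportional to these two terms. Whatever the value of $W_j^*$,
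\[
\big(\EE[Y_j\mid\cM]\big)_+\le\frac{\big[(1+\alpha\mu)\varphi(u-\sqrt{x_j})-\mu\varphi(u+\sqrt{x_j})\big]_+}{\varphi(u-\sqrt{x_j})+\varphi(u+\sqrt{x_j})}.
\]
By \eqref{eq:g}, the sum on the right of \eqref{eq:decomp} has mean at most $\sum_{j\in J}g_\mu(x_j)$.

Given $\cM$, the ordering is fixed and the $Y_j$ are independent, with values in an interval of length at most $L=1+2\mu$. By Hoeffding's lemma, $\exp(bA_k-b^2L^2k/8)$ is a supermartingale for each $b>0$. By Ville's inequality, $\max_{k\ge0}(bA_k-b^2L^2k/8)$ exceeds $u$ with probability at most $e^{-u}$, so its mean is at most one. Therefore
\[
\EE A_{\hat k}\le\frac1b+\frac{bL^2}{8}\,\EE\hat k\le\frac1b+\frac{bL^2}{4}\,\EE R .
\]
The infimum over $b$ is $L\sqrt{\EE R}$.\qed

\subsection{Proof of Proposition~\ref{prop:round}}

Set
\[
\Lambda=\frac{16C_1+13}{c_1},\quad L=2+\Lambda,\quad M=2\log z,\quad\nu=\frac{z}{\sqrt{\log z}},\quad
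\vartheta=\Big(1-\frac L\nu\Big)\Big(1-\frac1{\alpha z}\Big)\Big(1-\frac1\kappa\Big).
\]
Note that $\Lambda\ge2\mu_0>1$. Choose $C_0$ so large that the hypotheses imply $\log z\ge1$, $\nu\ge4L$, $\alpha z\ge4$ and $2\Lambda^2\kappa\le\cI$. Then $\vartheta\ge1/4$.

For $j\in S$ let $w_j=\Sigma^{1/2}e_j/|\beta_j|$, where $e_j$ is the $j$th basis vector, so that $\|w_j\|^2\le z^{-2}$. Define
\[
B(x)=\sum_{j\in S}x_jw_jw_j^\tran .
\]
If $\Gamma$ has strengths $x$, then $B(x)\preceq\Sigma^{1/2}\Gamma\Sigma^{1/2}$, with equality when $\gamma_j=0$ off $S$. The strength vectors of feasible matrices are thus exactly the nonnegative $x$ that vanish off $S$ and satisfy $B(x)\preceq I$.

\medskip\noindent\textbf{Step 1: a penalized problem.}
Let $\chi$ be a function on $\RR$ with derivative $\chi'(\zeta)=\min\{\Lambda,\,(\zeta/\kappa+2\Lambda)_+\}$. Then $\chi'$ is $1/\kappa$-Lipschitz, and
\begin{equation}\label{eq:chi}
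\chi'(\zeta)>0\;\Rightarrow\;\zeta>-2\Lambda\kappa,\qquad\quad\chi'(\zeta)<\Lambda\;\Rightarrow\;\zeta<-\Lambda\kappa .
\end{equation}
Maximize
\[
P-\chi(Q-\alpha P)+\nu\log\det(I-B(x))
\]
over $t\in[0,\infty]^J$ and $x\in[0,M]^S$ with $B(x)\prec I$, setting $x_j=0$ off $S$. A maximizer $(x^*,t^*)$ exists, because the objective is continuous and tends to $-\infty$ as $I-B(x)$ becomes singular.

Write $h=q-\alpha p$, and note that $|h|\le p\le1$ because $0\le q\le p$. Use stars for values at the maximizer, and put
\[
\zeta^*=Q^*-\alpha P^*,\quad\mu=\chi'(\zeta^*),\quad\Theta=(I-B(x^*))^{-1},\quad a_j=w_j^\tran\Theta w_j,\quad m_j=(1+1/\kappa)p_j^*-\mu h_j^*.
\]

\medskip\noindent\textbf{Step 2: changing one variable.}
Replace $(x_j^*,t_j^*)$ by a pair $(u,t)$, and write $p=p(u,t)$ and $h=h(u,t)$. The penalty $\chi$ increases by at most
\[
\mu(h-h_j^*)+\frac{(h-h_j^*)^2}{2\kappa}\;\le\;\mu(h-h_j^*)+\frac{p+p_j^*}{\kappa}.
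\]
For $j\in S$ and $u\in[0,M]$, the change is admissible when $a_j(u-x_j^*)<1$, and it multiplies the determinant by $1-a_j(u-x_j^*)$. Let $\mu'=\mu/(1-1/\kappa)$ and
\[
f(u)=\max_t\big\{(1-1/\kappa)p(u,t)-\mu h(u,t)\big\}=(1-1/\kappa)\,g_{\mu'}(u).
\]
Optimality of $(x^*,t^*)$ gives, for all admissible $u$,
\begin{equation}\label{eq:local}
f(u)-m_j\;\le\;-\nu\log\big(1-a_j(u-x_j^*)\big).
\end{equation}
Changing only the threshold gives $0\le f(x_j^*)\le m_j$ for every $j\in J$. Hence $f(u)$ and $m_j$ both lie in $[0,L]$.

Fix $j\in S$ and $u\in[0,M]$, and put $\delta=f(u)-m_j$. Then $a_j(u-x_j^*)\ge1-e^{-\delta/\nu}$. This follows from \eqref{eq:local} if $u$ is admissible, and otherwise the left side is at least one. Since $|\delta|\le L\le\nu$,
\[
\nu a_j(u-x_j^*)\;\ge\;\delta-\frac{\delta^2}{\nu}\;\ge\;\delta-\frac L\nu\big(f(u)+m_j\big).
\]
Equivalently, $(1-L/\nu)f(u)\le(1+L/\nu)m_j+\nu a_j(u-x_j^*)$. For $u>M$, Lemma~\ref{lem:g}(a) gives $(1-1/(\alpha z))f(u)\le f(M)$. Combining the two ranges,
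\begin{equation}\label{eq:majorant}
\vartheta\,g_{\mu'}(u)\;\le\;(1+L/\nu)\,m_j+\nu a_j\big(\min\{u,M\}-x_j^*\big)\qquad\text{for all }u\ge0 .
\end{equation}
The right side is concave in $u$, so \eqref{eq:majorant} also holds with $\bar g_{\mu'}$ on the left. For $j\in J\setminus S$ we have simply $\vartheta\,\bar g_{\mu'}(0)\le f(0)\le m_j$.

\medskip\noindent\textbf{Step 3: comparison with any feasible matrix.}
Let $x$ be the strengths of a feasible $\Gamma$, and put $x_j'=\min\{x_j,M\}$. We have $B(x')\preceq I$ and $\Theta-I=\Theta B(x^*)\succeq0$. Therefore
\[
\sum_{j\in S}a_jx_j'=\tr\big((\Theta-I)B(x')\big)+\tr B(x')\le\tr(\Theta-I)+\tr B(x')=\sum_{j\in S}a_jx_j^*+\tr B(x').
\]
Since $M\ge1$, we have $x_j'\le2M\iota(x_j)$, so $\nu\tr B(x')\le2\nu M\cI/z^2=4\cI/\nu$. Sum the bounds of Step 2 over $j\in J$ at $u=x_j$, and take the supremum over $\Gamma$. This gives
\begin{equation}\label{eq:gap}
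\vartheta\,F_J(\mu')\;\le\;(1+L/\nu)\big\{(1+1/\kappa)P^*-\mu\zeta^*\big\}+4\cI/\nu .
\end{equation}

\medskip\noindent\textbf{Step 4: the multiplier is below its cap.}
Suppose that $\mu=\Lambda$. By Lemma~\ref{lem:g}(c), $P^*-\mu_0\zeta^*\le\sum_{j\in J}g_{\mu_0}(x_j^*)\le C_1\cI$. By \eqref{eq:chi}, the expression in braces in \eqref{eq:gap} is then at most
\[
2(P^*-\mu_0\zeta^*)-(\Lambda-2\mu_0)\zeta^*\;\le\;2C_1\cI+2\Lambda^2\kappa\;\le\;(2C_1+1)\cI .
\]
So the right side of \eqref{eq:gap} is at most $(4C_1+3)\cI$. By Lemma~\ref{lem:g}(b), the left side is at least $c_1\Lambda\cI/4>(4C_1+3)\cI$. This is a contradiction.

Hence $\mu<\Lambda$, and \eqref{eq:chi} gives both $\alpha P^*-Q^*>\Lambda\kappa>\kappa$ and $-\mu\zeta^*\le2\Lambda^2\kappa$. Insert the second bound in \eqref{eq:gap}, and use $F_J(\mu')\ge\cV_J\ge c_1\cI$ and $1/z\le1/\nu$. The result is
\[
P^*\ge\cV_J-C\big(\cV_J/\nu+\cV_J/\kappa+\kappa\big).
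\]
Finally, let $\gamma_j^*=x_j^*/\beta_j^2$ on $S$ and $\gamma_j^*=0$ elsewhere. Then $\Gamma^*\prec G$, because $B(x^*)\prec I$. By continuity, $\Gamma=\Gamma^*+\epsilon I$ and the thresholds $t^*$ have all the required properties for small $\epsilon>0$.\qed

\subsection{Proofs of results in Sections~\ref{sec:main}--\ref{sec:random}}

All lower bounds use statistics of the form
\begin{equation}\label{eq:W}
W_j=\psi_j\,\sgn(Z_j)\,1\{|Z_j|>t_j\},
\end{equation}
where $\psi_j\in\{0,\pm1\}$ is a constant or a function of $\xi$. These are antisymmetric, because exchanging $X_j$ and $\tX_j$ negates $Z_j$ and fixes $\xi$ and $Z_{-j}$. Let $N_\pm=\#\{j:W_j=\pm1\}$ and $T=\alpha N_+-N_-$. When $T\ge1$, the filter rejects every $j$ with $W_j=1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\cV=\cV_J$. Theorem~\ref{thm:info} and Lemma~\ref{lem:g} give $\EE R\le C(1+\cV)$. By Proposition~\ref{prop:upper}, every method has $\EE R_J\le F_J(\mu)+C\sqrt{1+\cV}$ for all $\mu\le C_1/c_1$. Taking the infimum over these $\mu$ proves the upper bound.

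For the lower bound we may assume that $z$ and $\cV$ exceed constants depending on $\alpha$, since otherwise the left side is nonpositive once $C$ is large. Put $\kappa=5\sqrt{\cV\log\cV}$. As $\cI\ge\cV/C_1$, we then have $2\le\kappa\le\min\{\cV,\cI/C_0\}$. Take $\Gamma$ and $t$ from Proposition~\ref{prop:round}. Use \eqref{eq:W} with $\psi_j=\sgn(\beta_j)$ on $S$, $\psi_j=1$ on $J\setminus S$, and $\psi_j=0$ off $J$.

Then $\EE N_+=P$, $\EE N_-=Q$ and $\EE T\ge\kappa$. For every $\mu\ge0$ we have $P\le P+\mu(\alpha P-Q)\le F_J(\mu)$, so $P\le\cV$. The variable $T$ is a sum of independent terms in $[-1,1]$, and $\Var T\le\alpha^2P+Q\le2\cV$. By Bernstein's inequality,
\[
\PP(T<1)\le\PP(T-\EE T\le-\kappa/2)\le\exp\Big(-\frac{\kappa^2/8}{2\cV+\kappa/3}\Big)\le\frac1\cV .
\]
Since $\EE N_+^2\le P^2+P$, the Cauchy--Schwarz inequality gives
\[
\EE R_J\;\ge\;P-\EE\big[N_+1\{T<1\}\big]\;\ge\;P-\sqrt{\cV+1}.
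\]
The bound on $P$ in Proposition~\ref{prop:round} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Inequality \eqref{eq:cert} shows that (iii) implies (ii), and Theorem~\ref{thm:info} shows that (ii) implies (i).

To prove that (i) implies (ii), suppose that $\cI\ge cd_1$ along a subsequence, for some $c>0$. Take $\Gamma$ attaining \eqref{eq:I} and let $S'=\{j:x_j\ge c\}$. Then $cd_1\le cd_1/2+|S'|$, so $|S'|\ge cd_1/2$. Choose a constant $t$ with $e^{-2t\sqrt c}\le\alpha/2$. For $j\in S'$,
\[
q(x_j,t)\le e^{-2t\sqrt{x_j}}\,p(x_j,t)\le\tfrac\alpha2\,p(x_j,t)\qquad\text{and}\qquad p(x_j,t)\ge\Phi(-t).
\]
Use \eqref{eq:W} with $t_j=t$ and $\psi_j=\sgn(\beta_j)1\{j\in S'\}$. Then $\EE T\ge\alpha c\,\Phi(-t)d_1/4$ and $\Var T\le d_1$. By Chebyshev's inequality, $T\ge\EE T/2\ge1$ with probability tending to one, and on that event $R_S=N_+\ge T$. So (i) fails.

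To prove that (ii) implies (iii), we apply Gaussian rounding, as in \citet{gw95}, to a dual solution. Let
\[
\cK=\max\Big\{\sum_{j\in S}x_j:\;x\in[0,1]^S,\;\sum_{j\in S}\frac{x_j}{\beta_j^2}\,e_je_j^\tran\preceq G\Big\},
\]
so that $0<\cK\le2\cI$. The matrix constraint holds strictly at $x=0$. By strong duality there is $Y\succeq0$ with
\[
\cK=\tr(GY)+\sum_{j\in S}\big(1-Y_{jj}/\beta_j^2\big)_+ .
\]
In particular $\tr(GY)\le\cK$, and at most $2\cK$ indices in $S$ have $Y_{jj}<\beta_j^2/2$. Draw $v\sim\cN_d(0,\tau^2Y)$. Each other index in $S$ has $\PP(|v_j|<|\beta_j|)\le2/\tau$. Hence
\[
\EE\Big[\|Xv\|^2+\#\{j:|v_j|<|\beta_j|\}\Big]\le(\tau^2+2)\cK+2d_1/\tau .
\]
For $\tau=(d_1/\cK)^{1/3}$ the right side is $o(d_1)$ under (ii), so some realization of $v$ satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
With $\sigma=1$ we have $\beta_0=z$. Let $\pi_1=d_1/d$, and let $F^\circ$ and $\cI^\circ$ denote \eqref{eq:V} and \eqref{eq:I} for the vector $\beta_0\one$. Note that $\cV^\circ\le F^\circ(0)\le d$.

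\medskip\noindent(a) Given $\beta$, we have $\cI\le d_1$, so Theorem~\ref{thm:info} gives $\EE[R\mid\beta]\le Cd_1$. Apply Proposition~\ref{prop:upper} with $J=S$ and average over $\beta$. For $\mu\le C_1/c_1$,
\[
\EE R_S\le\pi_1\sum_{j=1}^dg_\mu(\gamma_j\beta_0^2)+C\sqrt{d_1}\le\pi_1F^\circ(\mu)+C\sqrt{d_1}.
\]
Take the infimum over $\mu$ and divide by $d_1$.

\medskip\noindent(b) Let $\kappa=d\,(z^{-1}+d_1^{-1/4})$, so that $\kappa\to\infty$ and $\kappa=o(d)$. If $\cI^\circ<C_0\kappa$, then $\cV^\circ\le C\kappa=o(d)$ and any method will do. Otherwise apply Proposition~\ref{prop:round} to $\beta_0\one$. This gives $\Gamma$ and $t$, not depending on the permutation, with
\[
P\ge\cV^\circ-o(d),\qquad\alpha P-Q\ge\kappa,\qquad\Gamma\preceq\tau I,\quad\text{where }\tau=3z^{-2}\log z .
\]

\emph{The pilot estimator.} Define
\[
\check\beta=(G+\tau I)^{-1}\big\{\xi+(\tau I+\Gamma)\bar\beta\one\big\}.
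\]
By \eqref{eq:white}, $\check\beta=\beta+b+\varepsilon$, where the bias is $b=-(G+\tau I)^{-1}(\tau I+\Gamma)(\beta-\bar\beta\one)$. The noise $\varepsilon$ is a centered Gaussian vector, independent of $\beta$, with
\[
\Cov(\varepsilon)=(G+\tau I)^{-1}(G-\Gamma)(G+\tau I)^{-1}\preceq\Sigma .
\]
In particular $\Var\varepsilon_j\le1$. Under a uniform permutation, $\EE\beta=\bar\beta\one$ and $\Cov(\beta)\preceq\frac{d}{d-1}\pi_1z^2I\preceq2\pi_1z^2I$. Also $(G+\tau I)^{-2}\preceq\Sigma/(4\tau)$ and $\tr\Sigma=d$. Therefore
\[
\EE\|b\|^2\le2\pi_1z^2\,(2\tau)^2\,\tr(G+\tau I)^{-2}\le2d_1z^2\tau=6d_1\log z .
\]

Fix $\theta\in(0,1/3)$ with $(1-3\theta)^2>1/r$, and set
\[
\psi_j=\sgn(\check\beta_j)\,1\{|\check\beta_j|>(1-2\theta)z\}.
\]
Let $E=\#\{j:\psi_j\ne\sgn(\beta_j)\}$, where $\sgn(0)=0$. An error at $j$ requires $|b_j|>\theta z$, or $j\in S$ and $|\varepsilon_j|\ge\theta z$, or $j\notin S$ and $|\varepsilon_j|>(1-3\theta)z$. Since $d\le d_1e^{z^2/(2r)}$,
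\[
\EE E\le\frac{6d_1\log z}{\theta^2z^2}+d_1e^{-\theta^2z^2/2}+d\,e^{-(1-3\theta)^2z^2/2}=o(d_1/z).
\]

\emph{The filter.} Use \eqref{eq:W} with these $\psi_j$. Let $N_+^\circ$ and $T^\circ$ be the quantities obtained by using $\sgn(\beta_j)$ in place of $\psi_j$. Then $|T-T^\circ|\le2E$, $\EE N_+^\circ=\pi_1P$, and
\[
\EE T^\circ=\pi_1(\alpha P-Q)\ge d_1/z+d_1^{3/4}.
\]
Given $\beta$, the variance of $T^\circ$ is at most $d_1$. Its conditional mean is a sum of $d_1$ draws without replacement from fixed numbers in $[-1,1]$, which also has variance at most $d_1$. Chebyshev's inequality for $T^\circ$ and Markov's inequality for $E$ now give $\PP(T<1)\to0$. When $T\ge1$ we have $R_S\ge N_+^\circ-E$, and always $N_+^\circ\le d_1$. Hence
\[
\TPR\ge\frac Pd-\frac{\EE E}{d_1}-\PP(T<1)\ge\frac{\cV^\circ}{d}-o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mx}}

Let $U=(X-\tX)/2$ and $U'=(X+\tX)/2-\EE X$, so that $X-\EE X=U+U'$. Exchanging $X_j$ and $\tX_j$ preserves the joint law, negates the column $U_j$, and fixes $U'$ and the other columns of $U$. Hence $\Gamma=\EE[U^\tran U]$ is diagonal and $\EE[U^\tran U']=0$. It follows that $G=\Gamma+\EE[U'^\tran U']\succeq\Gamma$, so $\Gamma$ is feasible.

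Draw $s$ uniformly from $\{\pm1\}^d$, independently of the data. Let $X^s$ be $[X\;\tX]$ with the pairs $\{j:s_j=-1\}$ exchanged, and put $\cM=(X^s,y)$. By antisymmetry, $W_j=s_jW_j(X^s,y)$, so Proposition~\ref{prop:entropy} applies.

By exchangeability, $X^s$ is independent of $s$. Thus $I_j$ is the conditional mutual information between $s_j$ and $y$ given $(X^s,s_{-j})$. Given $(X^s,s)$, or equivalently $(X,\tX,s)$, the law of $y$ is $P_{X\beta}$. The mutual information is at most the expected divergence of this law from any law determined by $(X^s,s_{-j})$. One such law is $P_\eta$ with
\[
\eta=\sum_{k\ne j}\beta_kX_k+\beta_j\,\frac{X_j+\tX_j}{2}=X\beta-\beta_jU_j .
\]
Therefore $I_j\le\beta_j^2\,\EE\|U_j\|^2/(2\sigma^2)=\gamma_j\beta_j^2/(2\sigma^2)$. Since also $I_j\le\log2$, we have $\sum_jI_j\le\cI$.\qed

\subsection{Proof of the technical lemma}

\begin{proof}[Proof of Lemma~\ref{lem:g}]
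(a) The choice $t=\infty$ gives $g_\mu\ge0$, and $p\le1$ gives the upper bound. Take $t=0$, and use $\mu\le(1+\alpha\mu)/\alpha$ and $\Phi(-\sqrt x)\le\frac12e^{-x/2}$. Then
\[
g_\mu(x)\ge(1+\alpha\mu)\big\{1-(1+1/\alpha)\Phi(-\sqrt x)\big\}\ge(1+\alpha\mu)(1-e^{-x/2}/\alpha).
\]

(b) Let $x_0=2\log(2/\alpha)\ge2\log2$. By (a), $g_\mu(x)\ge(1+\alpha\mu)/2$ for $x\ge x_0$. Since $\bar g_\mu$ is concave and nonnegative,
\[
\bar g_\mu(x)\ge\frac{1+\alpha\mu}{2}\min\{x/x_0,1\}\ge\frac{\alpha(1+\mu)}{x_0}\,\iota(x).
\]

(c) We have $1+\alpha\mu_0=\mu_0-1$. For finite $t$, using $q\le p$,
\[
(1+\alpha\mu_0)p-\mu_0q=\mu_0(p-q)-p\le\frac{\mu_0^2(p-q)^2}{4p}\le\mu_0^2(\sqrt p-\sqrt q)^2 .
\]
By the triangle inequality in $L^2(t,\infty)$,
\[
(\sqrt p-\sqrt q)^2\le\int_\RR\Big(\varphi(u-\sqrt x)^{1/2}-\varphi(u+\sqrt x)^{1/2}\Big)^2du=2(1-e^{-x/2})\le\min\{x,2\}\le3\iota(x).
\]
So $g_{\mu_0}\le C_1\iota$, and the same holds for $\bar g_{\mu_0}$ because $\iota$ is concave.

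Finally, (b) and (c) give $F_J(\mu)\ge c_1(1+\mu)\cI$ for all $\mu$, and $F_J(\mu_0)\le C_1\cI$. Since $\mu_0\le C_1/c_1$, the remaining claims follow.
\end{proof}

\end{document}
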